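\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XA}{(\underline X,\underline A)}
\newcommand{\one}{\mathbf 1}
\newcommand{\w}{\widetilde}
\newcommand{\fri}{\mathfrak i}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frk}{\mathfrak k}

\begin{document}
\title[The integral cohomology of generalized moment-angle complexes]
{The integral cohomology algebra and the cohomology operations of generalized moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized moment-angle complex, polyhedral product, cup product, Steenrod operation.}

\begin{abstract}
We compute the cohomology ring of a generalized moment-angle complex for arbitrary CW pairs and coefficients, and we determine exactly which invariant of a finite pair the integral ring depends on. Over a field, and for split pairs in any multiplicative theory, we give a natural presentation of the cohomology algebra. It includes all Steenrod operations.
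\end{abstract}
\maketitle

Generalized moment-angle complexes $\ZZ_K\XA$, now usually called polyhedral products, are a basic construction of toric topology ({\it cf.} \cite{B1}). Zheng \cite{Z1} found their (co)homology groups over a field and proposed a product formula in terms of the coalgebra maps $H_*(A_i)\to H_*(X_i)$. In \cite{Z2}, Zheng showed that these maps do not suffice and gave the correct product over a field, and over $\Z$ for homology split pairs (see also \cite{Z3}). Bahri, Bendersky, Cohen and Gitler \cite{B2}, \cite{B3} obtained groups and products under a strong freeness condition, and F\'elix and Tanr\'e \cite{FT} gave rational models. The general integral formulas exclude torsion in the homology of the pairs. They also rest on a choice of splittings, so even over a field they are not natural and need not respect Steenrod operations, as is pointed out in \cite{B3}. The Steenrod squares are computed in \cite{AG} for special families, such as those in which every $A_i$ is a point or every $X_i$ is contractible.

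We remove both restrictions. In Theorem 1.3 we compute the (co)homology groups, for all pairs and coefficients, from the long exact sequences of the pairs. In Theorem 2.4 we present the cohomology algebra of split pairs by natural generators and relations. This gives the mod $p$ cohomology of every polyhedral product of finite type as an algebra over the Steenrod algebra. In Theorem 3.2 we compute the ring, with no splitting hypothesis, from what we call the diagonal types of the pairs. Our main result, Theorem 3.5, is the converse: two finite pairs give abstractly isomorphic integral cohomology rings in all polyhedral products if and only if they have the same diagonal type. For Cartesian products, Palermo \cite{P} proved that it is enough to know the cohomology rings of the factors modulo all $n\geq0$, with coefficient and Bockstein homomorphisms. The final example shows that the corresponding statement for polyhedral products is false.

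\section{The (co)homology groups with arbitrary coefficients}

{\bf Notations and Conventions.} $K$ is a simplicial complex on $[m]=\{1,\dots,m\}$. It contains $\emptyset$ and may have ghost vertices. For CW pairs $\XA=\{(X_i,A_i)\}_{i=1}^m$,
\[\ZZ_K\XA=\{x\in X_1\times\dots\times X_m\mid \{i\mid x_i\notin A_i\}\in K\}.\]
The letters $\sigma,\omega$ denote disjoint subsets of $[m]$, and $K_{\sigma,\omega}=\{\eta\subset\omega\mid\sigma\cup\eta\in K\}$. We treat $\{\emptyset\}$ as a $(-1)$-sphere. If $\sigma\notin K$, then $K_{\sigma,\omega}$ is void and its reduced (co)homology is zero. $R$ is a principal ideal domain. The Koszul sign rule is used throughout.

\begin{defn}
A {\it chain pair} $P=(P_X,P_A)$ is a bounded below complex $P_X$ of free $R$-modules together with a subcomplex $P_A$ such that $P_X/P_A$ is free. Maps and homotopies must preserve the subcomplexes, and $[P,Q]$ is the module of homotopy classes. We put $P\otimes Q=(P_X\otimes Q_X,P_A\otimes Q_A)$ and write $L(P)$ for the exact sequence
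\[\cdots\to H_n(P_A)\to H_n(P_X)\to H_n(P_X/P_A)\to H_{n-1}(P_A)\to\cdots.\]
For chain pairs $P_1,\dots,P_m$, let $\ZZ_K(\underline P)$ be the sum over $\sigma\in K$ of the subcomplexes $V_1\otimes\dots\otimes V_m$ of $\bigotimes_i(P_i)_X$, where $V_i=(P_i)_X$ for $i\in\sigma$ and $V_i=(P_i)_A$ otherwise.
\end{defn}

A chain pair is a bounded below complex of projective objects in the abelian category of arrows of $R$-modules. Hence a map that induces an isomorphism on $L$ is a homotopy equivalence. If $s$ is a homotopy in one variable, then $1\otimes\dots\otimes s\otimes\dots\otimes1$ preserves $\ZZ_K$. So $\ZZ_K$ respects homotopies and homotopy equivalences.

\begin{defn}
Let $R[n]$ be $R$ in degree $n$, and let $D[n]$ be the acyclic complex $R[n]\to R[n-1]$. The {\it elementary} chain pairs are
\[\fri_n=(R[n],R[n]),\qquad \frc_n=(R[n],0),\qquad \frk_n=(D[n],R[n-1]).\]
Their exact sequences are the sequences $0\to R\stackrel{=}{\to}R\to0$ in all possible positions.

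Let $L$ be the homology sequence over $R$ of a pair of spaces. A choice of generators of its terms gives a surjection $L(F_0)\to L$, with $F_0$ a direct sum of elementary pairs. The kernel is an exact sequence of free modules. All its images are free, so it splits and has the form $L(F_1)$ for another such sum $F_1$. By (1.1) below, the inclusion of the kernel is induced by a map $F_1\to F_0$. We write $U(L)$ for the mapping cone of this map.
\end{defn}

Directly from the definitions,
\[[\fri_n,P]=H_n(P_A),\qquad[\frc_n,P]=H_n(P_X),\qquad[\frk_n,P]=H_n(P_X/P_A).\]
A morphism out of the sequence $0\to R\to R\to 0$ is freely determined by the image of the first generator. So for every direct sum $F$ of elementary pairs,
\begin{equation}
[F,P]\cong{\rm Hom}(L(F),L(P)).
\end{equation}
If $L$ is finitely generated, $F_0$ and $F_1$ can be taken of finite rank. Such resolutions of length one are familiar from the $K$-theory of extensions of $C^*$-algebras ({\it cf.} \cite{Bo}, \cite{MN}).

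\begin{thm}
Let $(X_i,A_i)$ be any CW pairs, with homology sequences $L_i$ over $R$. The singular chain pair $P_i$ of $(X_i,A_i)$ is homotopy equivalent to $U(L_i)$, and there is a chain homotopy equivalence
\[\ZZ_K\big(U(L_1),\dots,U(L_m)\big)\simeq S_*(\ZZ_K\XA;R).\]
In particular, the homology and cohomology of $\ZZ_K\XA$ with coefficients in any $R$-module depend only on $K$ and $L_1,\dots,L_m$.
\end{thm}

\begin{proof}
Fix $i$ and drop it from the notation. By (1.1), the surjection $L(F_0)\to L$ comes from a map $F_0\to P$ whose composite with $F_1\to F_0$ is null-homotopic. So the map extends to $U(L)\to P$. Since $L(F_1)\to L(F_0)$ is injective, the exact sequences of the cone give $L(U(L))=L(F_0)/L(F_1)=L$. Thus $U(L)\to P$ is a homotopy equivalence.

By naturality, the Eilenberg--Zilber shuffle map restricts to
\begin{equation}
\nabla\colon\ZZ_K(\underline P)\to S_*(\ZZ_K\XA;R).
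\end{equation}
It remains to show that $\nabla$ is a quasi-isomorphism, for which we use the induction of \cite{Z1} and \cite{F}. If $K$ has one maximal simplex, this is the Eilenberg--Zilber theorem. Otherwise $K=K'\cup K''$ with both subcomplexes proper. For spaces and for chain pairs alike, $\ZZ_K$ is the union (respectively, sum) of $\ZZ_{K'}$ and $\ZZ_{K''}$, and these meet in $\ZZ_{K'\cap K''}$. The Mayer--Vietoris sequences and the five lemma complete the induction on the number of simplices.
\end{proof}

If all terms of the $L_i$ are free, we may take $F_1=0$. For elementary pairs of type $\frc$ on $\sigma$, of type $\frk$ on $\omega$ and of type $\fri$ elsewhere, $\ZZ_K$ is a shift of the augmented chain complex of $K_{\sigma,\omega}$. This special case is the additive formula of \cite{Z1}, \cite{Z2}, \cite{B2}.

\section{A natural presentation and the cohomology operations}

In this section $h^*$ is the theory defined by a homotopy commutative ring spectrum, and $\otimes$ is taken over $h^*({\rm pt})$. A space $S$ is the complement of a subcomplex in a finite CW complex, and subspaces are unions of open cells. We write $h_c^*(S)$ for the reduced cohomology of the one-point compactification $S^+$. Thus $h_c^*(X\setminus A)=h^*(X,A)$ for a finite pair. A closed subspace $S'\subset S$ gives an exact sequence
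\begin{equation}
\cdots\to h_c^*(S\setminus S')\stackrel{j}{\to}h_c^*(S)\stackrel{\rho}{\to}h_c^*(S')\stackrel{\delta}{\to}h_c^{*+1}(S\setminus S')\to\cdots.
\end{equation}
For locally closed subspaces $S,S'$ of one space, restriction of the cross product to the diagonal gives a cup product $h_c^*(S)\otimes h_c^*(S')\to h_c^*(S\cap S')$. Open extensions $j$, closed restrictions $\rho$ and cup products commute with one another, because the underlying maps of one-point compactifications do. Franz \cite{F} uses compact supports in this way for real moment-angle complexes.

\begin{defn}
A finite CW pair $(X,A)$ is {\it $h$-split} if the images of $j,\rho,\delta$ in its exact sequence are projective over $h^*({\rm pt})$. We can then choose submodules $\fri,\frk,\frc$, on which $\rho,\delta,j$ respectively are injective, such that
\[h^*(X)=\fri\oplus j\frc,\qquad h^*(A)=\frk\oplus\rho\fri,\qquad h^*(X,A)=\frc\oplus\delta\frk.\]
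\end{defn}

These three modules are projective, so the K\"unneth isomorphism holds for products with $X$, $A$ and $X\setminus A$. Over a field every finite pair is split.

For the sake of an induction we work with Yu's polyhedral products over spaces with panels \cite{Y}.

\begin{defn}
Let $Y$ be a space with closed subspaces $Y_1,\dots,Y_m$, and let $(X_i,A_i)$ be finite pairs. Put
\begin{align*}
W(Y)&=\{(y,x)\in Y\times\textstyle\prod_i X_i\mid \text{for every $i$, $y\in Y_i$ or $x_i\in A_i$}\},\\
Y_{\sigma,\omega}&=\{y\in Y\mid y\in Y_i\text{ for }i\in\sigma,\ y\notin Y_i\text{ for }i\in\omega\},\\
X_{\sigma,\omega}&=\{x\in\textstyle\prod_i X_i\mid x_i\notin A_i\text{ for }i\in\sigma,\ x_i\in A_i\text{ for }i\in\omega\}.
\end{align*}
Let $T_{\sigma,\omega}$ be the tensor product whose $i$-th factor is $h^*(X_i,A_i)$ for $i\in\sigma$, $h^*(A_i)$ for $i\in\omega$, and $h^*(X_i)$ otherwise. Define the algebra
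\[\mathcal A(Y)=\bigoplus_{\sigma,\omega}h_c^*(Y_{\sigma,\omega})\otimes T_{\sigma,\omega},\qquad
(\alpha\otimes v)(\alpha'\otimes v')=(-1)^{|v||\alpha'|}\alpha\alpha'\otimes vv'.\]
The products on the right are cup products in each factor. The product of the summands $(\sigma,\omega)$ and $(\sigma',\omega')$ lies in the summand $(\sigma\cup\sigma',\omega\cup\omega')$, and is zero if these two sets meet.

For $i\notin\sigma\cup\omega$, the subspace $Y_{\sigma\cup i,\omega}$ is closed in $Y_{\sigma,\omega}$ with complement $Y_{\sigma,\omega\cup i}$. We write $j_i,\rho_i,\delta_i$ for the resulting maps (2.1), and also for the maps of $(X_i,A_i)$ acting on the $i$-th tensor factor. Let $\mathcal R(Y)\subset\mathcal A(Y)$ be spanned by the following elements, for all such $i,\sigma,\omega$:
\[\begin{array}{lll}
({\rm R1})&j_i\alpha\otimes v-\alpha\otimes\rho_iv,&\alpha\in h_c^*(Y_{\sigma,\omega\cup i}),\ v\in T_{\sigma,\omega};\\[2pt]
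({\rm R2})&\rho_i\alpha\otimes v-\alpha\otimes j_iv,&\alpha\in h_c^*(Y_{\sigma,\omega}),\ v\in T_{\sigma\cup i,\omega};\\[2pt]
({\rm R3})&\delta_i\alpha\otimes v+(-1)^{|\alpha|}\alpha\otimes\delta_iv,\ &\alpha\in h_c^*(Y_{\sigma\cup i,\omega}),\ v\in T_{\sigma,\omega\cup i}.
\end{array}\]

The set $O_{\sigma,\omega}=W(Y)\cap(Y_{\sigma,\omega}\times X_{\sigma,\omega})$ is closed in $Y_{\sigma,\omega}\times X_{\sigma,\omega}$. It is open in $W(Y)$, where it is defined by $x_i\notin A_i$ for $i\in\sigma$ and $y\notin Y_i$ for $i\in\omega$. Define $\Phi\colon\mathcal A(Y)\to h_c^*(W(Y))$ on each summand as
\[h_c^*(Y_{\sigma,\omega})\otimes T_{\sigma,\omega}\stackrel{\times}{\to}h_c^*(Y_{\sigma,\omega}\times X_{\sigma,\omega})\stackrel{\rho}{\to}h_c^*(O_{\sigma,\omega})\stackrel{j}{\to}h_c^*(W(Y)).\]
\end{defn}

\begin{thm}
The map $\Phi$ is multiplicative. If all the pairs are $h$-split, then $\Phi$ is surjective with kernel $\mathcal R(Y)$. In that case it is bijective on the submodule $\mathcal N(Y)$ obtained by restricting the $i$-th factor of $T_{\sigma,\omega}$ to $\frc$ for $i\in\sigma$, to $\frk$ for $i\in\omega$, and to $\fri$ otherwise.
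\end{thm}

\begin{proof}
We have $O_{\sigma,\omega}\cap O_{\sigma',\omega'}=O_{\sigma\cup\sigma',\omega\cup\omega'}$, which is empty when the two index sets meet. The same holds for the sets $Y_{\sigma,\omega}$ and $X_{\sigma,\omega}$. Since $\times$, $\rho$ and $j$ commute with cup products, $\Phi$ is multiplicative.

Now let $m=1$. Write $B=Y_1$, $B^c=Y\setminus B$ and $A^c=X\setminus A$. Then $W=Y\times A\cup B\times X$ and
\[\mathcal A=h_c^*(Y)\otimes h^*(X)\ \oplus\ h_c^*(B)\otimes h^*(X,A)\ \oplus\ h_c^*(B^c)\otimes h^*(A).\]
The map $\Phi$ kills (R1) and (R2), because $j$ commutes with $\rho$ and
\[W\cap(B^c\times X)=B^c\times A,\qquad W\cap(Y\times A^c)=B\times A^c.\]
The complement of the closed set $B\times A$ in $W$ is the disjoint union of the open sets $B^c\times A$ and $B\times A^c$. The connecting map sends $\alpha\times v$ to $(\delta\alpha\times v,(-1)^{|\alpha|}\alpha\times\delta v)$. Since $j\delta=0$, the map $\Phi$ kills (R3).

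The relations rewrite $\alpha\otimes\rho v$, $\alpha\otimes jv$ and $\alpha\otimes\delta v$, for $v$ in $\fri$, $\frc$ and $\frk$ respectively, as elements of
\[\mathcal N=h_c^*(Y)\otimes\fri\ \oplus\ h_c^*(B)\otimes\frc\ \oplus\ h_c^*(B^c)\otimes\frk.\]
Hence $\mathcal A=\mathcal N+\mathcal R$, and it suffices to prove that $\Phi|_{\mathcal N}$ is bijective. The closed subspace $B\times X\subset W$ gives the exact sequence
\[\cdots\to h_c^*(B^c)\otimes h^*(A)\stackrel{\Phi}{\to}h_c^*(W)\stackrel{\rho}{\to}h_c^*(B)\otimes h^*(X)\xrightarrow{\delta\otimes\rho}\cdots.\]
There is an exact sequence with the same outer terms and connecting map, and with $\mathcal N$ in place of $h_c^*(W)$. It is the direct sum of the sequence of $B\subset Y$ tensored with $\fri$, the identity of $h_c^*(B^c)\otimes\frk$, and the isomorphism $h_c^*(B)\otimes\frc\to h_c^*(B)\otimes j\frc$. The map $\Phi|_{\mathcal N}$ and the identity maps form a morphism from the second sequence to the first. Indeed, the square entering $\mathcal N$ commutes by (R1), and the square leaving it commutes by the definition of $\Phi$. The five lemma settles the case $m=1$.

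For $m>1$, put $Y'=Y\times A_1\cup Y_1\times X_1$, with the closed subspaces $Y'_i=Y'\cap(Y_i\times X_1)$ for $i\geq2$. Then $W(Y)=W(Y')$. For $\sigma,\omega\subset\{2,\dots,m\}$,
\[Y'_{\sigma,\omega}=Y_{\sigma,\omega}\times A_1\cup Y_{\sigma\cup1,\omega}\times X_1.\]
Apply the case $m=1$ to these spaces and tensor with the remaining factors. We get a surjection $\Psi\colon\mathcal A(Y)\to\mathcal A(Y')$ whose kernel is spanned by the relations with $i=1$, and which maps $\mathcal N(Y)$ bijectively to $\mathcal N(Y')$. It is induced by natural maps of one-point compactifications, so it commutes with $j_i,\rho_i,\delta_i$ for $i\geq2$. Therefore it maps the span of the relations with $i\geq2$ onto $\mathcal R(Y')$. Finally $\Phi_Y=\Phi_{Y'}\Psi$, because on each summand both are induced by the map $W(Y)^+\to(Y_{\sigma,\omega}\times X_{\sigma,\omega})^+$ that is the identity on $O_{\sigma,\omega}$ and sends everything else to infinity. The theorem follows by induction.
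\end{proof}

Let $C=\ZZ_K([0,1],0)$ be the cubical cone on $K$, with the subspaces $C_i=\{t\in C\mid t_i=1\}$.

\begin{thm}
Suppose that the pairs $(X_i,A_i)$ are $h$-split, or that they are any CW pairs of finite type and $h^*$ is ordinary cohomology over a field. Then $\Phi$ induces an isomorphism of algebras
\[\Big(\bigoplus_{\sigma,\omega}\w h^{*-1}(K_{\sigma,\omega})\otimes T_{\sigma,\omega}\Big)\Big/\mathcal R(C)\ \cong\ h^*(\ZZ_K\XA).\]
It is natural for all maps of pairs and for inclusions of subcomplexes of $K$. Every stable multiplicative operation $\theta$ satisfies
\[\theta\,\Phi(\alpha\otimes v_1\otimes\dots\otimes v_m)=\Phi(\theta\alpha\otimes\theta v_1\otimes\dots\otimes\theta v_m).\]
Over $\mathbb F_p$ this holds for the total Steenrod square or power, and the Bockstein acts on the tensors as a derivation.
\end{thm}

\begin{proof}
First let the pairs be finite. The space $W(C)$ is the polyhedral product of the pairs $([0,1]\times A_i\cup1\times X_i,\ 0\times A_i)$. These project to $(X_i,A_i)$ by homotopy equivalences of pairs, so the projection $W(C)\to\ZZ_K\XA$ is a homotopy equivalence.

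The space $C_{\sigma,\omega}$ is empty if $\sigma\notin K$. Otherwise, shrinking the coordinates outside $\sigma\cup\omega$ to $0$ is a proper deformation retraction onto
\[\{t\in[0,1)^\omega\mid{\rm supp}\,t\in K_{\sigma,\omega}\}.\]
This is the open cone on $|K_{\sigma,\omega}|$, and its one-point compactification is the suspension. So $h_c^*(C_{\sigma,\omega})\cong\w h^{*-1}(K_{\sigma,\omega})$, compatibly with stable operations. Theorem 2.3 now gives the isomorphism.

On each summand, $\Phi$ is the cross product followed by the homomorphism induced by a pointed map
\[W(C)_+\to C_{\sigma,\omega}^+\wedge V_1\wedge\dots\wedge V_m,\]
where $V_i$ is $X_i/A_i$, $(A_i)_+$ or $(X_i)_+$. These maps are natural in the pairs and in $K$. This proves the naturality and the formulas for the operations.

For pairs of finite type and field coefficients, all the modules in degrees at most $n$ are unchanged when the pairs are replaced by their $(n+2)$-skeleta. So this case follows from the finite one.
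\end{proof}

The submodule $\mathcal N(C)$ is the additive answer of \cite{Z1} and \cite{B2}. It need not be closed under products or operations, and (R1)--(R3) bring the result back into it. The splitting hypothesis cannot be dropped here, as the integral cohomology of $\mathbb RP^2\times\mathbb RP^2$ shows.

\begin{exm}
Let every pair be the mapping cylinder $(X,S^3)$ of the Hopf map, with coefficients $\mathbb F_2$. Then $\frc$ and $\frk$ are spanned by $c\in H^2(X,S^3)$ and $a\in H^3(S^3)$, and $Sq\,c=c+\delta a$ since $X/S^3=\mathbb CP^2$. So
\[H^*(\ZZ_K(X,S^3))=\bigoplus_{\sigma,\omega}\w H^{*-1-2|\sigma|-3|\omega|}(K_{\sigma,\omega}).\]
By (R3), the total square of the class given by $\alpha\in\w H^*(K_{\sigma,\omega})$ is $\sum_{\tau\subset\sigma}(\prod_{i\in\tau}\delta_i)\,Sq\,\alpha$. The term for $\tau$ lies in the summand $(\sigma\setminus\tau,\omega\cup\tau)$.
\end{exm}

\section{The integral cohomology algebra}

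\begin{defn}
Consider chain pairs $P$ equipped with a map $\Delta\colon P\to P\otimes P$. Call $(P',\Delta')$ and $(P,\Delta)$ equivalent if there is a homotopy equivalence $g\colon P'\to P$ with $(g\otimes g)\Delta'\simeq\Delta g$ as maps of chain pairs. The {\it diagonal type} of $(X,A)$ over $R$ is the class of its singular chain pair with the Alexander--Whitney diagonal.
\end{defn}

No associativity and no higher homotopies are recorded. By Theorem 1.3, the diagonal type is given by the exact sequence $L$ of the pair and a single element of $[U(L),U(L)\otimes U(L)]$. It is also represented by the cellular chains, with any cellular approximation of the diagonal $(X,A)\to(X\times X,A\times A)$. For split pairs it is represented by the character coproduct of \cite{Z2}, and the next theorem extends \cite[Theorem 2.11]{Z2} to all pairs.

\begin{thm}
Let $(X_i,A_i)$ be any CW pairs, and let $(U_i,\Delta_i)$ represent their diagonal types over $R$. The map $\Delta_1\otimes\dots\otimes\Delta_m$, followed by reordering the factors, restricts to a coproduct on $\ZZ_K(\underline U)$. For every commutative $R$-algebra $\Lambda$, the dual product gives a ring isomorphism
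\[H^*(\ZZ_K\XA;\Lambda)\cong H^*\big({\rm Hom}_R(\ZZ_K(\underline U),\Lambda)\big).\]
\end{thm}

\begin{proof}
Reordering is a natural map $\ZZ_K(\underline{U\otimes U})\to\ZZ_K(\underline U)\otimes\ZZ_K(\underline U)$, so the coproduct is defined. The shuffle map is a map of differential coalgebras \cite[\S17]{EM}. Hence, as in \cite{F}, the equivalence (1.2) proves the theorem for the singular chain pairs $P_i$. Choose equivalences $g_i\colon U_i\to P_i$ as in Definition 3.1. Since $\ZZ_K$ respects homotopies, it takes the families $(g_i\otimes g_i)\Delta_i$ and $\Delta g_i$ to homotopic maps. So the equivalence $\ZZ_K(\underline g)$ preserves the coproducts up to homotopy.
\end{proof}

For the converse we take $R=\Z$. We shall construct a pair $(Y,B)$ for which the equation $(g\otimes g)\Delta'=\Delta g$ can be read off from the ring $H^*(X\times B\cup A\times Y)$.

Let $\mathcal D$ be the derived category of arrows $T=(T_A\to T_X)$ of abelian groups, with the termwise tensor product and the unit $\one=(\Z\stackrel{=}{\to}\Z)$. A chain pair $P$ is an object of $\mathcal D$, and the morphisms $P\to T$ are the homotopy classes $[P,T]$. Call $T$ {\it finite} if it is isomorphic to an arrow of free complexes of finite total rank. The shift $T[n]$ raises homological degrees by $n$, and cochains are placed in nonpositive degrees.

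Wedges, products, smash products, suspensions and cones of pointed pairs are formed termwise. A space $Z$ stands for the pair $(Z,Z)$. A {\it stable pair} is a formal desuspension of a finite pointed CW pair, and a {\it stable map} is a map of pairs defined after sufficiently many suspensions. For a stable pair $E=(E',E'')$, reduced cellular cochains give a finite arrow
\[E^\vee=(\w C^*(E')\to\w C^*(E'')),\qquad (E\wedge F)^\vee=E^\vee\otimes F^\vee.\]

Let $(P,\Delta)$ represent the diagonal type of $(X,A)$, let $(Y,B)$ be a finite pointed pair, and put $W=X\times B\cup A\times Y$. This is the polyhedral product over two disjoint vertices. A cochain on $P_X\otimes C_*(B)+P_A\otimes C_*(Y)$ is the same as a compatible pair of homomorphisms $P_A\to C^*(Y)$ and $P_X\to C^*(B)$. So Theorem 3.2 gives
\begin{equation}
H^n(W)=\big[P,(\one\oplus(Y,B)^\vee)[n]\big],\qquad u\cdot v=\kappa\,(u\otimes v)\,\Delta,
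\end{equation}
where $\kappa$ is the cup product of the arrow $C^*(Y)\to C^*(B)$.

A morphism of $\mathcal D$ need not come from a stable map. The next theorem realizes it as multiplication by a cohomology class instead.

\begin{thm}
{\rm 1)} Every finite object of $\mathcal D$ is isomorphic to $E^\vee$ for a stable pair $E$.

{\rm 2)} Let $E,F$ be stable pairs and $f\colon E^\vee\to F^\vee$ a morphism of $\mathcal D$. There are a finite $(-1)$-connected spectrum $Z$ with $H_0(Z)=\Z$, a generator $z\in H^0(Z)$ and a stable map $\mu\colon F\to Z\wedge E$ such that $\mu^\vee(z\otimes1)=f$.
\end{thm}

\begin{proof}
1) The linear dual of the given arrow is isomorphic to a chain pair, namely its mapping cylinder. By the first paragraph of the proof of Theorem 1.3, this is equivalent to the cone of a map $F_1\to F_0$ between finite sums of elementary pairs. The elementary pairs are the reduced chains of $(S^n,S^n)$, $(S^n,*)$ and $(D^n,S^{n-1})$. By (1.1), every homotopy class between two of them is a multiple of an identity or of one of the evident maps
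\[(S^{n-1},S^{n-1})\to(D^n,S^{n-1})\to(S^n,*)\to(S^n,S^n).\]
So $F_1\to F_0$ is induced by a stable map. Let $E$ be its cone.

2) We use the symmetric monoidal equivalence between the homotopy theories of chain complexes and of $H\Z$-module spectra, under which reduced chains correspond to $H\Z\wedge-$ (\cite{S}, \cite[Theorem 7.1.2.13]{L}). The dual of $f$ becomes a map $H\Z\wedge F\to H\Z\wedge E$ of arrows of $H\Z$-modules. By adjunction it is the $H\Z$-linear extension of a map $F\to H\Z\wedge E$ of arrows of spectra. Since $F$ is finite, this map factors as $(z\wedge1)\mu$, where $z\colon Z\to H\Z$ is the inclusion of a sufficiently large finite skeleton. The linear extension of $(z\wedge1)\mu$ is the chain map $(z\otimes1)\mu_*$. Dualizing gives the claim.
\end{proof}

\begin{thm}
Let $\mathcal E=\{(2,3),(4,1),(8,1),(7,2),(6,3),(10,1)\}$. Suppose given stable pairs $E_1,\dots,E_{11}$ and stable maps $\mu_{s,t}\colon E_{s+t}\to E_s\wedge E_t$ for $(s,t)\in\mathcal E$. For every sufficiently large even $N$ there is a finite pointed pair $(Y,B)$, with $Y$ and $B$ connected, such that
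\[(Y,B)^\vee=\bigoplus_{k=1}^{11}E_k^\vee[-kN]\]
and, for $(s,t)\in\mathcal E$, the cup product of the summands $s$ and $t$ is $\mu_{s,t}^\vee$ followed by the inclusion of the summand $s+t$.
\end{thm}

\begin{proof}
For large $N$, $G_k=\Sigma^{kN}E_k$ is the suspension of an actual pair. Apart from the base point, its cells have dimensions within a distance of $kN$ that is bounded independently of $N$. The sums $s+t$ are $5,9,11$. Let $\mathcal G$ be the set of the other eight indices, which are exactly the entries of the elements of $\mathcal E$. Put $V=\bigvee_{s\in\mathcal G}G_s$.

A product $\Sigma M\times\Sigma M'$ is obtained from $\Sigma M\vee\Sigma M'$ by attaching the naturally contractible space $CM\times CM'$ along the join $CM\times M'\cup M\times CM'$. The attaching map is the generalized Whitehead product \cite{A}. Applying this termwise, we obtain maps of pairs $w_{s,t}\colon J_{s,t}\to G_s\vee G_t$ and equivalences ${\rm Cone}(w_{s,t})\to G_s\times G_t$ that are the identity on the wedge. They induce equivalences $\Sigma J_{s,t}\to G_s\wedge G_t$.

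Both members of $J_{s,t}$ are $((s+t)N-c)$-connected, with $c$ independent of $N$. Apply the Freudenthal theorem, first on the subcomplex and then relative to it. For large $N$ it gives maps of pairs
\[\nu_k\colon\Sigma^{kN-1}E_k\to\bigvee_{(s,t)\in\mathcal E,\ s+t=k}J_{s,t},\qquad k=5,9,11,\]
whose suspensions have the stable components $\mu_{s,t}$. Let $\nu=\nu_5\vee\nu_9\vee\nu_{11}$, and let $w\colon\bigvee J_{s,t}\to V$ be given by the $w_{s,t}$. Take these maps cellular and define $G=(Y,B)$ to be the cone of $w\nu$. The cells coming from different $G_k$ have widely separated dimensions. So $G^\vee$ splits as stated, and there are no nonzero morphisms between different summands.

Consider the map
\[q\colon G\to{\rm Cone}(w)\to\Pi=\bigcup_{(s,t)\in\mathcal E}G_s\times G_t\subset\prod_{s\in\mathcal G}G_s.\]
It is the identity on $V$, so its component $q_s\colon G\to G_s$ induces the inclusion of the summand $s$. The cup product of the summands $s$ and $t$ is therefore induced by $(q_s\wedge q_t)\circ{\rm diag}$. This is the composite $G\to\Pi\to\Pi/V\to G_s\wedge G_t$. Since $q$ induces $\Sigma\nu$ on the quotients by $V$, it is stably equal to
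\[G\to G/V\to G_{s+t}\xrightarrow{\mu_{s,t}}G_s\wedge G_t.\qedhere\]
\end{proof}

\begin{thm}
For finite CW pairs $(X,A)$ and $(X',A')$ the following are equivalent.

{\rm 1)} The two pairs have the same diagonal type over $\Z$.

{\rm 2)} In every generalized moment-angle complex, replacing $(X,A)$ by $(X',A')$ at any set of vertices preserves the isomorphism class of the graded cohomology ring, with coefficients in any commutative ring.

{\rm 3)} For every finite CW pair $(Y,B)$ there is an isomorphism of graded rings
\[H^*(X\times B\cup A\times Y;\Z)\cong H^*(X'\times B\cup A'\times Y;\Z).\]
No naturality is assumed in {\rm 2)} or {\rm 3)}.
\end{thm}

\begin{proof}
Theorem 3.2 shows that 1) implies 2), and 3) is a special case of 2). Assume 3). Let $(P,\Delta)$ and $(P',\Delta')$ be the cellular representatives of the two diagonal types. Suppose first that $X$ and $X'$ are connected.

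{\it The test pair.} Take $D\geq\dim X,\dim X'$ and put
\[S=\bigoplus_{n=0}^D\big(\one\oplus(\Z\to0)\big)[n].\]
Then $[P,S]=H^*(X)\oplus H^*(A)$, and likewise for $P'$. Choose generators $f_1,\dots,f_r$ of the group $[P,S]$. By Theorem 3.3, choose stable pairs $E,F$ and identifications $E^\vee=P$, $F^\vee=S$. Put
\[E_1=E_2=E_3=E_9=E,\quad E_5=E\wedge E,\quad E_6=E_7=E_8=S^0,\quad E_{11}=F.\]
Let $\mu_{2,3},\mu_{8,1},\mu_{7,2},\mu_{6,3}$ be identity maps. Let $E_4=Z$ and $\mu_{4,1}$ realize $\Delta\colon E^\vee\to(E\wedge E)^\vee$ in the sense of Theorem 3.3. Let $E_{10}=Z_1\vee\dots\vee Z_r$, and let the components of $\mu_{10,1}$ realize $f_1,\dots,f_r$ in the same sense. Take $(Y,B)$ from Theorem 3.4, and let $W,W'$ be the two spaces in 3).

{\it The two rings.} For finite $T$, the groups $[P,T[n]]$ and $[P',T[n]]$ vanish when $|n|$ is large. So for large $N$, (3.1) gives
\[H^{kN}(W)=[P,E_k^\vee],\qquad H^{kN}(W')=[P',E_k^\vee],\qquad 1\leq k\leq11.\]
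For $k=4,6,7,8$ we have $H^{kN}(W')=\w H^0(X'_+\wedge E_k)=\Z$, since $X'$ is connected. A generator $z_k$ is the counit $P'\to\one$ followed by the chosen generator of $H^0(E_k)$. In the same way $H^{10N}(W')=\Z^r$. For $u\in[P',P]$ and $s=1,2,3$, write $u_s$ for $u$ regarded as a class of degree $sN$. By (3.1) and Theorem 3.4,
\begin{equation}
\begin{array}{ll}
z_8u_1=z_7u_2=z_6u_3=u&\text{in } H^{9N}(W')=[P',P],\\[2pt]
u_2v_3=(u\otimes v)\Delta',\quad z_4u_1=\Delta u&\text{in } H^{5N}(W')=[P',P\otimes P],\\[2pt]
H^{10N}(W')\cdot u_1=\{fu\mid f\in[P,S]\}\quad&\text{in } H^{11N}(W')=[P',S].
\end{array}
\end{equation}
The same formulas hold for $W$, with $(P,\Delta)$ in place of $(P',\Delta')$. For the identity $e\in[P,P]$ they give the following relations in $H^*(W)$:
\begin{equation}
z_8e_1=z_7e_2=z_6e_3,\qquad e_2e_3=z_4e_1,\qquad H^{10N}\cdot e_1=H^{11N}.
\end{equation}

{\it The equivalence.} Let $\varphi\colon H^*(W)\to H^*(W')$ be a graded ring isomorphism. Necessarily $\varphi(z_k)=\pm z_k$ for $k=4,6,7,8$. Write $\varphi(e_1)=u_1$ with $u\in[P',P]$. We apply $\varphi$ to (3.3) and evaluate by (3.2).

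The first relation gives $\varphi(e_2)=\pm u_2$ and $\varphi(e_3)=\pm u_3$. The second then gives $(u\otimes u)\Delta'=\varepsilon\Delta u$ with $\varepsilon=\pm1$. So $g=\varepsilon u$ satisfies
\[(g\otimes g)\Delta'=\Delta g\quad\text{in }[P',P\otimes P].\]
The third relation says that $g^*\colon[P,S]\to[P',S]$ is surjective. These finitely generated abelian groups are isomorphic, by $\varphi$ in degree $11N$, so $g^*$ is bijective. Thus $g$ induces isomorphisms on the cohomology, and hence on the homology, of both members of the pairs. It is therefore a homotopy equivalence, which proves 1).

Finally, let $X$ have components $X^0,\dots,X^n$ and let $X'$ be arbitrary. Build the test pair of $(X^c,A\cap X^c)$ with $12^cN$ in place of $N$, and let $(Y,B)$ be the wedge of these pairs. Since $Y$ and $B$ are connected, the components of $W$ and $W'$ correspond to those of $X$ and $X'$. A graded ring isomorphism matches the primitive idempotents of $H^0$, so it matches the components and their cohomology rings. The integers $12^ck$ with $1\leq k\leq11$ are distinct, so for large $N$ only the $c$-th wedge summand contributes in degree $12^ckN$. The connected case applies to each matched pair of components, and we take the direct sum of the resulting equivalences.
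\end{proof}

For split pairs, Theorem 2.4 shows that the exact sequences and their cup products determine the ring. In the presence of torsion they do not, even if all coefficient rings are used at once. This strengthens \cite[Example 7.13]{Z2}, whose pairs are split and are required to agree only on the homomorphism $H^*(X)\to H^*(A)$.

\begin{exm}
Fix an integer $p\geq2$. Let $A=S^2\vee S^3\vee S^4$, with cells $1,u,a,b$ of dimensions $0,2,3,4$. For $\epsilon=0,1$, form $X_\epsilon$ from $A$ by wedging on a $3$-sphere $x$, attaching a $4$-cell $y$ along $a-px$, and attaching a $5$-cell $e$ along $pb+\epsilon[u,a]$. Here $[u,a]$ is the Whitehead product. Put
\[W_\epsilon=X_\epsilon\times A\cup A\times X_\epsilon.\]
We claim the following.

{\it For all commutative coefficient rings, the cohomology sequences of $(X_0,A)$ and $(X_1,A)$ are isomorphic. The isomorphisms preserve all absolute and relative cup products, coefficient homomorphisms, Bocksteins and Steenrod operations. But $H^*(W_0;\Z)$ and $H^*(W_1;\Z)$ are not isomorphic as graded rings.}

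The two pairs have the same cellular chain pair $P$, with $dy=a-px$ and $de=pb$. Approximate the diagonal first on each sphere, and then on $(S^3\vee S^3)\cup y$ and on $A\cup e$, each time inside the square of that subcomplex. For dimension reasons, every cell of positive dimension other than $e$ is primitive. The quotient $(A\cup e)/S^4$ is $S^2\vee S^3\vee S^5$ for $\epsilon=0$ and $S^2\times S^3$ for $\epsilon=1$. So, with $u$ suitably oriented, $\Delta_\epsilon=\Delta_0+\epsilon\vartheta$, where $e$ is primitive for $\Delta_0$,
\[\vartheta(e)=u\otimes a+a\otimes u,\]
and $\vartheta$ vanishes on the other cells.

The identity of $P$ preserves the exact sequences, coefficient homomorphisms and Bocksteins. It preserves all stable operations, because $[u,a]$ suspends to zero and so the identity of $P$ is induced by an equivalence of the suspended pairs. The map $\vartheta$ vanishes on $P_A$ and takes values in $P_A\otimes P_A$. Hence it affects neither the products on $A$ nor any product with a relative class. On $P_X$ we have $\vartheta=ds+sd$, where
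\[s(e)=u\otimes y+y\otimes u,\qquad s(b)=u\otimes x+x\otimes u,\]
and $s$ vanishes on the other cells. So the products on $X_0$ and $X_1$ agree as well. Notice that $s$ is not a homotopy of pairs, since $s(b)\notin P_A\otimes P_A$.

We compute the products of $W_\epsilon$ on $P_X\otimes P_A+P_A\otimes P_X$ by Theorem 3.2. The group $H^2(W_\epsilon)$ is generated by the cocycles $\xi,\xi'$ dual to $u\otimes1$ and $1\otimes u$. For $\epsilon=0$, the product of $\xi$ with a $6$-cochain is supported on the cells $u\otimes c$ with $\dim c=6$. There are no such cells, and the same argument applies to $\xi'$. Hence
\[H^2(W_0)\cdot H^6(W_0)=0.\]

For $\epsilon=1$, define a $6$-cochain $t$ by
\[t(x\otimes a)=t(a\otimes x)=1,\qquad t(a\otimes a)=p,\]
and $t=0$ on the other cells. The only cells of $W_1$ whose boundaries involve these three are $y\otimes a$ and $a\otimes y$, and $t$ vanishes on both boundaries. So $t$ is a cocycle. The chain $\gamma=e\otimes a-p\,b\otimes y$ has $d\gamma=p^2\,b\otimes x$, so every coboundary takes a value divisible by $p^2$ on $\gamma$. But $(\xi\cdot t)(\gamma)=t(a\otimes a)=p$. Hence
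\[H^2(W_1)\cdot H^6(W_1)\neq0,\]
which proves the claim.
\end{exm}

\end{document}
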